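\documentclass[3p,square,sort]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\vcal}{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{\boldmath\bf A short proof of existence, uniqueness and penalization for
$L^1$ solutions of reflected BSDEs with two continuous barriers}
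\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fan on doubly reflected BSDEs with integrable
data. The generator is one-sided Osgood with general growth in $y$, and uniformly
continuous with sub-linear growth in $z$. The theorem states that an $L^1$ solution
exists exactly when a generalized Mokobodzki condition holds, that it is unique, and
that three penalization schemes converge to it. We construct the solution as the limit
of one Cauchy sequence, and the only result on BSDEs that we quote is the
Pardoux--Peng theorem. The proof also shows that in all three schemes the two increasing
processes converge separately in $\s^1$, even when the barriers touch.
\end{abstract}

\begin{keyword}
Reflected backward stochastic differential equation \sep $L^1$ solution \sep
Penalization \sep Comparison theorem \sep Mokobodzki condition
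\MSC[2020] 60H10, 60H30
\end{keyword}
\end{frontmatter}

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng
\cite{PP}, who solved them in 1990 for Lipschitz generators and square-integrable data.
Equations reflected at one barrier were then studied by El Karoui et al.\ \cite{EKPPQ} in
connection with optimal stopping. Doubly reflected equations (DRBSDEs) were studied by
Cvitani\'c and Karatzas \cite{CK} in connection with Dynkin games.

For data that are only integrable, Briand et al.\ \cite{BDHPS} obtained solutions of class
(D) when the generator is monotone in $y$, and Lipschitz and sub-linear in $z$. Klimsiak
\cite{K12,K13} extended this to one and two barriers. He found the generalized
Mokobodzki condition, which ties the barriers to the growth of the generator and is both
necessary and sufficient. Bayraktar and Yao \cite{BY} treated completely separated
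barriers.

Fan \cite{Fan} weakened monotonicity to a one-sided Osgood condition, and Lipschitz
continuity to uniform continuity. His main result, \cite[Theorem 6.1]{Fan}, gives
existence, uniqueness, necessity of the Mokobodzki condition and convergence of three
penalization schemes. Its proof starts from existence and comparison theorems in
\cite{Fan16,K13} and takes four successive monotone limits: two to remove a truncation of
the generator, and one for each barrier. Path regularity of the last two limits comes from
weak compactness, in the manner of Peng's monotonic limit theorem \cite{Peng}. The later
papers \cite{KRS,KR1} allow much less regular barriers, but their generators are monotone
in $y$ and Lipschitz in $z$. We know of no other proof under Fan's assumptions.

In this paper we prove the whole of \cite[Theorem 6.1]{Fan}, with a stronger mode of
convergence, from the Pardoux--Peng theorem and textbook stochastic calculus (Theorem
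\ref{thm:main}). The generator, the data and both barriers are approximated at the same
time, so no monotone limit, weak compactness or separate one-barrier theory is needed.
Three arguments make this possible.
\begin{itemize}
\item[1)] A penalized solution can stay far beyond a barrier only for a short time.
Optional stopping then shows that it is unlikely to get there at all (Proposition
\ref{pro:barrier}).
\item[2)] One application of It\^o's formula, to a power function continued linearly at
infinity, gives both uniqueness and the Cauchy property (Proposition \ref{pro:estimate}).
\item[3)] The reflecting processes are defined by a Jordan decomposition, so they are
orthogonal by construction. Tanaka's formula shows that no mass cancels in the limit, which
gives their convergence (Proposition \ref{pro:limit}).
\end{itemize}

Several ingredients are borrowed. The use of Tanaka's formula to bound $\int|g|$, and hence
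the proof of necessity, follows \cite{K13,Fan}. Estimates of the kind in Lemma
\ref{lem:apriori} were given for non-reflected equations in \cite{KR2}. Subtracting a
semimartingale that lies between the barriers is a familiar device, see \cite{EH}. Our
relaxed solutions express the observation, used in \cite{KRS}, that a penalized solution
$Y$ is reflected at $L\wedge Y$ and $U\vee Y$. It\^o's formula for powers close to $1$ is
the tool of \cite{BDHPS}, and test functions are used systematically in \cite{FHT}. The
affine bound for a modulus of continuity appears in \cite{FJ}, and inf-convolution in
\cite{LSM}. Convergence of martingale parts and lower semicontinuity of the variation are
as in Barlow and Protter \cite{BP}; the latter idea is applied to penalized equations in
\cite{KR3}.

Section \ref{sec:2} fixes the setting and proves three lemmas. Section \ref{sec:3} contains
the three arguments above. Section \ref{sec:4} deduces the main theorem and, as a
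supplement, the results of \cite{Fan} on minimal and maximal solutions of DRBSDEs. Section
\ref{sec:5} gives an example and some remarks. Statements of \cite{Fan} are numbered as in
its version of June 2017.

\section{Notations, definitions, assumptions and lemmas}\label{sec:2}

\subsection{Notations}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ with augmented filtration $(\F_t)$.
Processes are progressively measurable. Stopping times take values in $[0,T]$, with
$\inf\emptyset:=T$. The words ``a.e.'' and ``in measure'' refer to $\dd\PP\times\dd t$. We
write $Y^*:=\sup_{t\le T}|Y_t|$, and $Y$ is of class (D) if its values at stopping times are
uniformly integrable. We use the following spaces, with $0<p\le1$.
\begin{itemize}
\item $\s$ consists of the continuous real processes, and $\s^p$ of those with
$\|Y\|_{\s^p}:=\E[(Y^*)^p]<\infty$.
\item $\M^p$ consists of the $\R^d$-valued processes with
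$\|Z\|_{\M^p}:=\E[(\int_0^T|Z_t|^2\dd t)^{p/2}]<\infty$. H\"older's inequality gives
$\E\int_0^T|Z_t|^p\dd t\le T^{1-p/2}\|Z\|_{\M^p}$.
\item $\hcal$ and $\hcal^1$ consist of the real processes for which $\int_0^T|X_t|\dd t$ is
a.s.\ finite, respectively integrable.
\item $\vcal$ consists of the continuous processes of finite variation that start at $0$.
The total and positive variation processes of $V$ are $|V|$ and $V^\uparrow$. We write
$V\in\vcal^1$ if $\E|V|_T<\infty$, and $V\in\vcal^{+,1}$ if $V$ is also increasing.
\end{itemize}
For $K,A\in\vcal^{+,1}$, the relation $\dd K\perp\dd A$ means that
$\one_D\dd K=\one_{D^c}\dd A=0$ for some progressive set $D$. Equivalently, $K-A$ is a
Jordan decomposition, since the density of $\dd K$ with respect to $\dd K+\dd A$ can be
chosen predictable \cite[Proposition I.3.13]{JS}.

We use standard stochastic calculus \cite{RY} freely. In particular, a local submartingale
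of class (D) is a submartingale. Also, It\^o's formula holds for convex functions with an
absolutely continuous derivative, by the It\^o--Tanaka and occupation times formulas. If
$W\in\s$ and $\E|W_\tau|\le c$ for all stopping times $\tau$, then
$\PP(W^*\ge\lambda)\le c/\lambda$, and integration gives
\begin{equation}\label{eq:max}
\|W\|_{\s^\beta}\le c^\beta/(1-\beta),\qquad 0<\beta<1 .
\end{equation}

\subsection{Definitions}

The data are an integrable $\F_T$-measurable variable $\xi$, a process $V\in\vcal$,
barriers $L\le U$ with $L\in\s$ or $L\equiv-\infty$ and $U\in\s$ or $U\equiv+\infty$, and a
generator $g$. A generator is a function $g(\omega,t,y,z)$ that is progressively measurable
for fixed $(y,z)\in\R\times\R^d$ and is a.e.\ continuous in $(y,z)$. We often omit
$(\omega,t)$.

\begin{dfn}\label{dfn:sol}
A \emph{relaxed solution} of DRBSDE$(\xi,g+\dd V,L,U)$ is a quadruple $(Y,Z,K,A)$ that lies
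in $\s^\beta\times\M^\beta\times\vcal^{+,1}\times\vcal^{+,1}$ for all $\beta\in(0,1)$, has $Y$
of class (D) and $g(Y,Z)\in\hcal$, and satisfies
\begin{equation}\label{eq:eq}
\begin{gathered}
Y_T=\xi,\qquad \dd Y=-g(Y,Z)\dd t-\dd V-\dd K+\dd A+Z\cdot\dd B,\\
\one_{\{Y>L\}}\dd K=\one_{\{Y<U\}}\dd A=0,\qquad \dd K\perp\dd A .
\end{gathered}
\end{equation}
It is an \emph{$L^1$ solution} if also $L\le Y\le U$. For $a,b\in(0,\infty]$, a relaxed
solution is an \emph{$(a,b)$-solution} if
\[
\begin{cases}\dd K=a(Y-L)^-\dd t&\text{when }a<\infty,\\ Y\ge L&\text{when }a=\infty,\end{cases}
\qquad
\begin{cases}\dd A=b(Y-U)^+\dd t&\text{when }b<\infty,\\ Y\le U&\text{when }b=\infty.\end{cases}
\]
\end{dfn}

\begin{rmk}\label{rmk:schemes}
The $L^1$ solutions, that is, the $(\infty,\infty)$-solutions, are those of \cite{Fan}.
Suppose that $L^+,U^-\in\hcal^1$, as (H3) below implies, and modify the equation as follows.
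If $a<\infty$, add $a(y-L_t)^-$ to $g$ and replace the lower barrier by $-\infty$. If
$b<\infty$, add $-b(y-U_t)^+$ to $g$ and replace the upper barrier by $+\infty$. The
$(a,b)$-solutions are exactly the $L^1$ solutions of the modified equation, with the
integrated penalties named $K$ and $A$. Indeed, the penalties are integrable, and
orthogonality is automatic because $\{Y<L\}\cap\{Y\ge U\}$ and $\{Y\le L\}\cap\{Y>U\}$ are
empty. Thus schemes (i), (ii) and (iii) of \cite[Theorem 6.1]{Fan} are the $(n,\infty)$-,
$(\infty,n)$- and $(n,n)$-solutions.
\end{rmk}

\subsection{Assumptions}

Conditions on generators are required a.e., for all values of the space variables. The
first three assumptions are those of \cite{Fan}.
\begin{itemize}
\item[(H1)] (i) $g(y,z)-g(y',z)\le\rho(y-y')$ for $y\ge y'$, where $\rho:\R_+\to\R_+$ is
concave, nondecreasing, vanishes exactly at $0$, and satisfies
$\int_{0^+}\dd x/\rho(x)=\infty$.\\
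(ii) $g(0,0)\in\hcal^1$.\\
(iii) $\sup_{|y|\le r}|g(y,0)-g(0,0)|\in\hcal$ for every $r>0$.
\item[(H2)] (i) $|g(y,z)-g(y,z')|\le\phi(|z-z'|)$, where $\phi$ is continuous and
nondecreasing with $\phi(0)=0$.\\
(ii) $|g(y,z)-g(y,0)|\le\gamma(f+|y|+|z|)^\alpha$, where $\gamma\ge0$, $\alpha\in(0,1)$ and
$0\le f\in\hcal^1$.
\item[(H3)] (i) $L_T\le\xi\le U_T$.\\
(ii) There is a process $X=X_0+C+\int_0^\cdot H\cdot\dd B$ of class (D), with $C\in\vcal^1$
and $H\in\M^\beta$ for all $\beta\in(0,1)$, such that $L\le X\le U$ and $g(X,0)\in\hcal^1$.
\end{itemize}
Most steps use only the following growth condition.
\begin{itemize}
\item[(G)] $g$ satisfies (H1)(ii)(iii), and there are $\mu\ge0$, $\alpha\in(0,1)$ and
$0\le F\in\hcal^1$ such that the inequality
\begin{equation}\label{eq:G}
\chi\,\tilde g(y,z)\le|g(y',z')|+F+\mu\big(|y|+|y'|+|z|^\alpha+|z'|^\alpha\big)
\quad\text{if }\chi=\pm1,\ \chi(y-y')\ge0
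\end{equation}
holds for $\tilde g=g$. We write $\G$ for the set of all generators $\tilde g$ that satisfy
\eqref{eq:G}.
\end{itemize}

\begin{rmk}\label{rmk:G}
(H1) and (H2) imply (G). Indeed, $\chi g(y,z)\le|g(y',z)|+\rho(|y-y'|)$, concavity gives
$\rho(x)\le\rho(1)(1+x)$, and (H2)(ii) lets us change $z$ into $z'$. Taking $z'=0$ and $y'=0$
or $y'=-\chi r$ in \eqref{eq:G}, we get for every $\tilde g\in\G$
\begin{align}
\chi\,\tilde g(y,z)&\le F^0+\mu(|y|+|z|^\alpha)&&\text{if }\chi=\pm1,\ \chi y\ge0,\label{eq:G1}\\
|\tilde g(y,z)|&\le F^r+\mu|z|&&\text{if }|y|\le r.\label{eq:G2}
\end{align}
Here $F^r:=|g(r,0)|+|g(-r,0)|+F+\mu(2r+1)$ belongs to $\hcal$, and $F^0\in\hcal^1$.
\end{rmk}

\subsection{Lemmas}

The first lemma says that $K$ and $A$ both push $Y$ towards any process between the
barriers.

\begin{lem}\label{lem:sign}
Let $(Y,Z,K,A)$ be a relaxed solution and $X$ a continuous semimartingale with
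$L\le X\le U$. There is a process $\chi$ with values $\pm1$ such that
\[
\chi(Y-X)\ge0,\qquad \chi(\dd A-\dd K)=\dd K+\dd A,\qquad \dd|Y-X|\ge\chi\,\dd(Y-X).
\]
\end{lem}

\begin{proof}
Let $D$ be as in the definition of $\dd K\perp\dd A$. Put $\chi=1$ on
$\{Y>X\}\cup(\{Y=X\}\cap D)$ and $\chi=-1$ elsewhere. The second relation holds because $\dd A$
is carried by $\{Y\ge X\}\cap D$ and $\dd K$ by $\{Y\le X\}\cap D^c$. For $W=Y-X$, Tanaka's
formula gives $\dd|W|\ge\operatorname{sgn}(W)\dd W$ under each of the conventions
$\operatorname{sgn}(0)=1$ and $\operatorname{sgn}(0)=-1$. Integrate $\one_{\{\chi=1\}}$ against
the first inequality and $\one_{\{\chi=-1\}}$ against the second, and add.
\end{proof}

The second lemma contains all the a priori bounds that we need.

\begin{lem}\label{lem:apriori}
Assume (G) and $L\le0\le U$, and let $\eta$ be an integrable variable. Let $(Y,Z,K,A)$ range
over the relaxed solutions of all DRBSDE$(\tilde\xi,\tilde g+\dd\tilde V,L,U)$ with
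$\tilde g\in\G$ and $|\tilde\xi|+|\tilde V|_T\le\eta$. Put
$Q:=K+A+\int_0^\cdot|\tilde g(Y,Z)|\dd t$. Then
\[
\sup\big(\|Y\|_{\s^\beta}+\|Z\|_{\M^\beta}+\E Q_T\big)<\infty,\qquad 0<\beta<1,
\]
and the variables $Y_\tau$, over all these solutions and all stopping times $\tau$, are
uniformly integrable.
\end{lem}

\begin{proof}
Take $\chi$ from Lemma \ref{lem:sign} with $X=0$. Since
$-\chi\tilde g=|\tilde g|-2(\chi\tilde g)^+$, \eqref{eq:G1} gives
\[
\dd|Y|\ge\dd Q-2\big(F^0+\mu|Y|+\mu|Z|^\alpha\big)\dd t-\dd|\tilde V|+\chi Z\cdot\dd B .
\]
Passing to $e^{2\mu t}|Y_t|$ removes the term $\mu|Y|$. Localize the stochastic integral and
take conditional expectations. Then remove the localization, using class (D) for $Y$ and
monotone convergence for $Q$. For each stopping time $\tau$ this yields
\begin{equation}\label{eq:Theta}
|Y_\tau|+\E[Q_T-Q_\tau\,|\,\F_\tau]\le\E[\Theta\,|\,\F_\tau],\qquad
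\Theta:=2e^{2\mu T}\Big(\eta+\int_0^T(F^0+\mu|Z|^\alpha)\dd t\Big).
\end{equation}
By \eqref{eq:eq}, $|\int_0^\tau Z\cdot\dd B|\le|Y_\tau|+|Y_0|+Q_T+\eta$, and the right side has
mean at most $3\E\Theta$. So \eqref{eq:max} and the Burkholder--Davis--Gundy inequality give
\[
\|Y\|_{\s^\beta}+\|Z\|_{\M^\beta}\le c_\beta(\E\Theta)^\beta .
\]
The case $\beta=\alpha$ shows that $\E\Theta\le c(1+(\E\Theta)^\alpha)$, with $c$ independent of
the solution. As $\E\Theta<\infty$ and $\alpha<1$, this bounds $\E\Theta$ and proves the first
claim. For $\beta\in(\alpha,1)$, the variables $\int_0^T|Z|^\alpha\dd t$ are now bounded in
$L^{\beta/\alpha}$. Hence the variables $\Theta$ are uniformly integrable, and by
\eqref{eq:Theta} so are the $Y_\tau$.
\end{proof}

The last lemma is a form of dominated convergence suited to \eqref{eq:G2}.

\begin{lem}\label{lem:vitali}
Let $(Y^n,Z^n)$ be bounded in $\s^\beta\times\M^\beta$ for some $\beta$, and let $q^n\to0$ in
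measure. Suppose that for every $r$ we have $|q^n|\le G^r+c|Z^n|$ on $\{|Y^n|\le r\}$, where
$0\le G^r\in\hcal$ and $c\ge0$ do not depend on $n$. Then $\int_0^T|q^n|\dd t\to0$ in
probability.
\end{lem}

\begin{proof}
The event $\{(Y^n)^*+\int_0^T|Z^n|^2\dd t\le r\}$ has probability close to $1$ for large $r$,
uniformly in $n$. Since $|z|\le r^2+|z|^2/r^2$, on this event
\[
\int_0^T|q^n|\dd t\le\int_0^T|q^n|\wedge(G^r+cr^2)\,\dd t+\frac cr .
\]
The integral on the right tends to $0$ in probability, by dominated convergence on each set
$\{\int_0^TG^r\dd t\le j\}\times[0,T]$.
\end{proof}

\section{Penalization, approximation and comparison theorem}\label{sec:3}

The following setting covers the construction of the solution as well as the three schemes.
\begin{itemize}
\item[(S)] (G) holds, $V\in\vcal^1$ and $L\le0\le U$. For each $n$, $(Y^n,Z^n,K^n,A^n)$ is an
$(a_n,b_n)$-solution of DRBSDE$(\xi^n,g_n+\dd V^n,L,U)$, where
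\begin{itemize}
\item $a_n,b_n\in(0,\infty]$ tend to $\infty$;
\item $g_n\in\G$, and a.e.\ $g_n\to g$ locally uniformly in $(y,z)$;
\item $L_T\le\xi^n\le U_T$, $|\xi^n|\le|\xi|$, $\dd|V^n|\le\dd|V|$, and
$|\xi^n-\xi|+|V^n-V|_T\to0$ a.s., hence in $L^1$.
\end{itemize}
\end{itemize}
Lemma \ref{lem:apriori} applies to such a sequence with $\eta=|\xi|+|V|_T$. We write $Q^n$
for the corresponding processes $Q$.

\subsection{Penalization}

\begin{pro}[Penalization]\label{pro:barrier}
Under (S), $\big((Y^n-L)^-+(Y^n-U)^+\big)^*\to0$ in probability.
\end{pro}

\begin{proof}
By symmetry it suffices to treat $L$, and we may suppose that $L$ and all $a_n$ are finite.
Put
\[
W^n:=L-Y^n,\qquad N^n:=L+V^n+\int_0^\cdot g_n(Y^n,Z^n)\dd t .
\]
Then $W^n\le|Y^n|$, $W^n_T\le0$ and $\dd(W^n-N^n)=\dd K^n-\dd A^n-Z^n\cdot\dd B$. Fix
$0<\eps<\lambda$ and define stopping times, depending on $n$, by
\[
\sigma:=\inf\{t:W^n_t\ge\lambda\},\quad
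\sigma':=\inf\{t\ge\sigma:W^n_t\le\eps\},\quad
\tau:=\sigma'\wedge\inf\{t\ge\sigma:|N^n_t-N^n_\sigma|\ge\eps\}.
\]
On $[\sigma,\sigma')$ we have $Y^n<L-\eps$. So $\dd A^n=0$ there, and
$a_n\eps(\sigma'-\sigma)\le K^n_T$. Hence $\E[\sigma'-\sigma]\to0$. The oscillation of $N^n$ on
$[\sigma,\sigma']$ therefore tends to $0$ in probability, by continuity of $L$ and $|V|$ and by
Lemma \ref{lem:vitali} with $q^n=\one_{[\sigma,\sigma')}g_n(Y^n,Z^n)$. Thus
$\PP(\tau<\sigma')\to0$.

On $\{\sigma<T\}$, the process $W^n-(N^n-N^n_\sigma)$ is a local submartingale on
$[\sigma,\tau]$. Its absolute value there is at most $|Y^n|+\eps$, so optional stopping applies:
\[
\lambda\PP(\sigma<T)\le\eps+\E[W^n_\tau;\ \sigma<T]\le2\eps+\E[|Y^n_\tau|;\ \tau<\sigma'].
\]
The last term tends to $0$ by uniform integrability. Since
$\{\sigma<T\}=\{\sup_tW^n_t\ge\lambda\}$ and $\eps$ is arbitrary, the claim follows.
\end{proof}

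\subsection{Approximation}

\begin{pro}[Approximation]\label{pro:limit}
Assume (S), and suppose that
\begin{equation}\label{eq:cauchy}
(Y^n-Y^m)^*\to0\quad\text{in probability as }n,m\to\infty .
\end{equation}
Then DRBSDE$(\xi,g+\dd V,L,U)$ has an $L^1$ solution $(Y,Z,K,A)$ such that
\begin{equation}\label{eq:conv}
\|Y^n-Y\|_{\s^\beta}+\|Z^n-Z\|_{\M^\beta}+\|K^n-K\|_{\s^1}+\|A^n-A\|_{\s^1}\to0,
\qquad0<\beta<1 .
\end{equation}
\end{pro}

\begin{proof}
{\bf Step 1.} \emph{Convergence of $Y^n$ and $Z^n$.} For $W=Y^n-Y^m$ and $\zeta=Z^n-Z^m$,
It\^o's formula gives
\[
\int_0^T|\zeta|^2\dd t\le(W^*)^2+2W^*\big(Q^n_T+Q^m_T+2|V|_T\big)-2\int_0^TW\zeta\cdot\dd B .
\]
The stochastic integral has quadratic variation at most $(W^*)^2\int_0^T|\zeta|^2\dd t$. So
every term on the right tends to $0$ in probability, by \eqref{eq:cauchy} and Lemma
\ref{lem:apriori}. The bounds of that lemma hold for all exponents below $1$. Hence
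$(Y^n,Z^n)$ is Cauchy in every $\s^\beta\times\M^\beta$, and we call its limit $(Y,Z)$. Then
$Y_T=\xi$, $Y$ is of class (D) by Lemma \ref{lem:apriori}, and $L\le Y\le U$ by Proposition
\ref{pro:barrier}.

\smallskip
{\bf Step 2.} \emph{Construction of $K$ and $A$.} The processes $q^n:=g_n(Y^n,Z^n)-g(Y,Z)$
tend to $0$ in measure. Fatou's lemma gives $g(Y,Z)\in\hcal^1$, and Lemma \ref{lem:vitali}
gives $\int_0^T|q^n|\dd t\to0$ in probability. By \eqref{eq:eq}, $K^n-A^n$ converges uniformly
in probability to a continuous process $\Gamma$, and
\[
\dd Y=-g(Y,Z)\dd t-\dd V-\dd\Gamma+Z\cdot\dd B .
\]
Pass to a subsequence along which $Y^n$ and $K^n-A^n$ converge uniformly a.s. Let $K$ and $A$
be the positive and negative variations of $\Gamma$. As these are suprema over finite
partitions, Fatou's lemma shows that $K,A\in\vcal^{+,1}$, and a.s., for all $s\le t$,
\begin{equation}\label{eq:lsc}
K_t-K_s\le\liminf_n(K^n_t-K^n_s),\qquad A_t-A_s\le\liminf_n(A^n_t-A^n_s).
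\end{equation}
By construction $\dd K\perp\dd A$. If a path has $Y>L$ on $[s,t]$, then $Y^n>L$ there for large
$n$. So $K^n_t=K^n_s$, and \eqref{eq:lsc} gives $K_t=K_s$. Thus $\one_{\{Y>L\}}\dd K=0$, and
likewise $\one_{\{Y<U\}}\dd A=0$. Hence $(Y,Z,K,A)$ is an $L^1$ solution.

\smallskip
{\bf Step 3.} \emph{Convergence of $K^n$ and $A^n$.} Apply Lemma \ref{lem:sign} to the $n$th
solution with $X=Y$, and call the sign process $\chi^n$. Localizing and taking expectations,
we obtain
\[
\E[K^n_T+A^n_T]\le\E[K_T+A_T]+\E\Big[|\xi^n-\xi|+|V^n-V|_T+\int_0^T(\chi^nq^n)^+\dd t\Big].
\]
By \eqref{eq:G},
\[
(\chi^nq^n)^+\le2|g(Y,Z)|+F+\mu\big(|Y^n|+|Y|+|Z^n|^\alpha+|Z|^\alpha\big).
\]
The right side is uniformly integrable on $\Omega\times[0,T]$ by Lemma \ref{lem:apriori}, and
$q^n\to0$ in measure. Therefore $\limsup_n\E[K^n_T+A^n_T]\le\E[K_T+A_T]$. On the other hand,
\eqref{eq:lsc} and dominated convergence give $\E[(K_T-K^n_T)^++(A_T-A^n_T)^+]\to0$. As in
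Scheff\'e's lemma, the identity $|x|=2x^+-x$ now shows that $K^n_T\to K_T$ and $A^n_T\to A_T$
in $L^1$.

Along a further subsequence these limits hold a.s. Then \eqref{eq:lsc}, used on $[0,t]$ and
on $[t,T]$, forces $K^n_t\to K_t$ for all $t$. The convergence is uniform because the $K^n$ are
increasing and $K$ is continuous. It holds in $\s^1$ because $(K^n-K)^*\le K^n_T+K_T$ is
uniformly integrable. The same applies to $A^n$. Finally, $K$ and $A$ depend only on $\Gamma$,
and the argument can start from any subsequence. So \eqref{eq:conv} holds for the whole
sequence.
\end{proof}

\subsection{Comparison theorem}

The next estimate gives both uniqueness and \eqref{eq:cauchy}. Its proof uses (H2)(i) where
two solutions differ by less than about $R$, and (H2)(ii) elsewhere.

\begin{pro}[Comparison estimate]\label{pro:estimate}
Let $g$ satisfy (H1)(i) and (H2), and put $\theta:=(1-\alpha)/3$. For every $\eps\in(0,1)$ there
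are $\delta,c>0$ with the following property. Let $(Y,Z,K,A)$ and $(Y',Z',K',A')$ be relaxed
solutions of DRBSDE$(\xi,g+\dd V,L,U)$ and DRBSDE$(\xi',g+\dd V',L',U')$. Let $\tau$ be a
stopping time such that $Y'\ge L-\delta$ and $Y\le U'+\delta$ on $[0,\tau)$. Then for all
$R\ge1$,
\begin{equation}\label{eq:est}
\PP\Big(\sup_{t\le\tau}(Y_t-Y'_t)\ge2\eps\Big)\le
cR^\theta\,\E\big[(Y_\tau-Y'_\tau)^++(V-V')^\uparrow_\tau\big]
+cR^{-\theta}\,\E\int_0^T\Lambda^{1-\theta}\dd t,
\end{equation}
where $\Lambda:=f+|Y|+|Y'|+|Z|+|Z'|$.
\end{pro}

\begin{proof}
Define $u$ by $\int_{u(t)}^\eps\dd x/\rho(x)=2t$. Then $u'=-2\rho(u)$, and the Osgood condition
gives $0<\delta:=u(T)\le u\le\eps$. Choose $r\in(0,\delta]$ with $\phi(r)\le\rho(\delta)$, and put
$k:=\rho(\delta)/r$. We have
\[
\rho(u+x)\le\rho(u)+kx\quad(x\ge0),\qquad |g(y,z)-g(y,z')|\le\rho(u)+k|z-z'| .
\]
The first inequality holds because $\rho(x)/x$ is nonincreasing. For the second, cut the
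segment $[z,z']$ into pieces of length at most $r$.

Put $W:=Y-Y'-u$, $\zeta:=Z-Z'$ and $q:=g(Y,Z)-g(Y',Z')-2\rho(u)$. On $\{W>0\}\cap[0,\tau)$ we
have $Y>L$ and $Y'<U'$, so $\dd K=\dd A'=0$. On this set, therefore,
\[
\dd W\ge-q\,\dd t-\dd(V-V')^\uparrow+\zeta\cdot\dd B,\qquad
q\le kW+\min\{k|\zeta|,\,2\gamma\Lambda^\alpha\}.
\]
We use the convex function
\[
\Phi(x):=\int_0^{x^+}(v\wedge R)^\theta\dd v .
\]
It satisfies $0\le\Phi'\le R^\theta$, $x\Phi'(x)\le2\Phi(x)$ and
$\Phi''(x)=\theta x^{\theta-1}\one_{(0,R)}(x)$. Where $0<W<R$,
\[
kW^\theta|\zeta|-\tfrac\theta2W^{\theta-1}|\zeta|^2\le\tfrac{k^2}{2\theta}W^{1+\theta}
\le\tfrac{k^2}\theta\Phi(W).
\]
Where $W\ge R$ we have $\Lambda\ge R$, so
$R^\theta\Lambda^\alpha\le R^{-\theta}\Lambda^{\alpha+2\theta}=R^{-\theta}\Lambda^{1-\theta}$. With
$\kappa:=2k+k^2/\theta$, it follows that in all cases
\[
\Phi'(W)q-\tfrac12\Phi''(W)|\zeta|^2\le\kappa\Phi(W)+2\gamma R^{-\theta}\Lambda^{1-\theta}.
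\]
By It\^o's formula, the nonnegative process
\[
e^{\kappa t}\Phi(W_t)+e^{\kappa T}\Big(R^\theta(V-V')^\uparrow_t
+2\gamma R^{-\theta}\int_0^t\Lambda^{1-\theta}\dd s\Big),
\]
stopped at $\tau$, is a local submartingale. It is of class (D) whenever the right side of
\eqref{eq:est} is finite. At any time when $Y_t-Y'_t\ge2\eps$, it is at least
$\Phi(\eps)=\eps^{1+\theta}/(1+\theta)$, which does not depend on $R$. Doob's maximal inequality
and the bound $\Phi(W_\tau)\le R^\theta(Y_\tau-Y'_\tau)^+$ give \eqref{eq:est}.
\end{proof}

\begin{cor}[Comparison and uniqueness]\label{cor:comp}
Consider $L^1$ solutions of DRBSDE$(\xi,g+\dd V,L,U)$ and DRBSDE$(\xi',g'+\dd V',L',U')$, where
$\xi\le\xi'$, $g\le g'$, $\dd V\le\dd V'$, $L\le L'$ and $U\le U'$. If $g$ or $g'$ satisfies (H1)
and (H2), then $Y\le Y'$. In particular, under (H1) and (H2) there is at most one $L^1$
solution.
\end{cor}

\begin{proof}
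Suppose that $g$ satisfies the assumptions; the other case is symmetric. Add the increasing
process $\int_0^\cdot(g'-g)(Y',Z')\dd t$ to $V'$, so that both equations have generator $g$. For
$\tau=T$, the first expectation in \eqref{eq:est} is zero and the second is finite. Let
$R\to\infty$ and then $\eps\to0$. For uniqueness, note that $Y$ determines $Z$ and $K-A$ through
its semimartingale decomposition, and that $K-A$ determines $K$ and $A$.
\end{proof}

\begin{cor}\label{cor:cauchy}
Under (S), (H1) and (H2), condition \eqref{eq:cauchy} holds.
\end{cor}

\begin{proof}
The $n$th quadruple is a relaxed solution of DRBSDE$(\xi^n,g+\dd(V+E^n),L,U)$, where
\[
E^n:=V^n-V+\int_0^\cdot(g_n-g)(Y^n,Z^n)\dd t .
\]
The integrand tends to $0$ in measure, because $(Y^n,Z^n)$ is bounded in measure. By Lemma
\ref{lem:vitali} and Proposition \ref{pro:barrier}, the process
$I^n:=|E^n|+(Y^n-L)^-+(Y^n-U)^+$ tends to $0$ uniformly in probability; here $|E^n|$ is the total
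variation. We can therefore choose $\delta_n\downarrow0$ such that
$\tau_n:=\inf\{t:I^n_t\ge\delta_n\}$ satisfies $\PP(\tau_n<T)\to0$.

Fix $\eps$. For large $n$ and $m$, \eqref{eq:est} applies to $Y^n$ and $Y^m$ with
$\tau=\tau_n\wedge\tau_m$. Its first expectation is at most
\[
\E|\xi^n-\xi^m|+\E\big[|Y^n_\tau|+|Y^m_\tau|;\ \tau<T\big]+\delta_n+\delta_m .
\]
By Lemma \ref{lem:apriori} this tends to $0$, and the second expectation stays bounded. Let
$n,m\to\infty$ and then $R\to\infty$. We get $\PP(\sup_{t\le T}(Y^n_t-Y^m_t)\ge2\eps)\to0$, and $n$
and $m$ may be exchanged.
\end{proof}

\section{Existence, uniqueness and approximation for $L^1$ solutions of DRBSDEs}\label{sec:4}

We now prove the main theorem. By Remark \ref{rmk:schemes} and the inequality
$\|\cdot\|_{\s^\beta}\le\|\cdot\|_{\s^1}^\beta$, it contains every assertion of
\cite[Theorem 6.1]{Fan}.

We quote the Pardoux--Peng theorem \cite{PP} in the following form. \emph{If $\hat\xi$ is
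bounded, $\hat g$ is Lipschitz in $(y,z)$ uniformly in $(\omega,t)$, and $\hat g(0,0)$ is bounded,
then the equation $\dd Y=-\hat g(Y,Z)\dd t+Z\cdot\dd B$, $Y_T=\hat\xi$, has a solution with
$\E[(Y^*)^2+\int_0^T|Z|^2\dd t]<\infty$.}

\begin{thm}\label{thm:main}
Let $V\in\vcal^1$, and assume (H1), (H2) and (H3)(i). Then DRBSDE$(\xi,g+\dd V,L,U)$ has an $L^1$
solution if and only if (H3)(ii) holds. In that case:
\begin{itemize}
\item[(i)] the $L^1$ solution $(Y,Z,K,A)$ is unique, and for all $a,b\in(0,\infty]$ there is a
unique $(a,b)$-solution;
\item[(ii)] if $a_n,b_n\in(0,\infty]$ tend to $\infty$, then the $(a_n,b_n)$-solutions satisfy
\[
\|Y^n-Y\|_{\s^\beta}+\|Z^n-Z\|_{\M^\beta}+\|K^n-K\|_{\s^1}+\|A^n-A\|_{\s^1}\to0,
\qquad0<\beta<1 .
\]
This applies in particular to $(a_n,b_n)=(n,\infty)$, $(\infty,n)$ and $(n,n)$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1.} \emph{Uniqueness and necessity.} Uniqueness of the $L^1$ solution is Corollary
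\ref{cor:comp}. If $(Y,Z,K,A)$ is an $L^1$ solution, then $(Y,Z,0,0)$ solves the equation with
barriers $\mp\infty$ and with $V+K-A$ in place of $V$. Lemma \ref{lem:apriori} gives
$g(Y,Z)\in\hcal^1$. Then \eqref{eq:G} with $y=y'$ gives $g(Y,0)\in\hcal^1$. So (H3)(ii) holds
with $X=Y$.

\smallskip
{\bf Step 2.} \emph{Reduction to $L\le0\le U$.} Assume (H3)(ii). By \eqref{eq:max}, $X\in\s^\beta$
for all $\beta<1$. The map $(Y,Z,K,A)\mapsto(Y-X,Z-H,K,A)$ is thus a bijection from the
$(a,b)$-solutions onto those for the data
\[
\xi-X_T,\qquad \bar g(y,z):=g(X+y,H+z),\qquad V+C,\qquad L-X,\qquad U-X .
\]
Clearly $\bar g$ satisfies (H1)(i) and (H2)(i). It satisfies (H1)(ii) because
$g(X,0)\in\hcal^1$ and (H2)(ii) holds. It satisfies (H1)(iii) by \eqref{eq:G2}, because
$X^*<\infty$. Finally,
\[
|\bar g(y,z)-\bar g(y,0)|\le2\gamma(f+|X|+|H|+|y|+|z|)^\alpha
\le2\gamma(\bar f+|y|+|z|)^{\sqrt\alpha},
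\]
where $\bar f:=1+f+|X|+|H|^{\sqrt\alpha}\in\hcal^1$, so (H2)(ii) holds too. We may therefore
assume that $L\le0\le U$.

\smallskip
{\bf Step 3.} \emph{Existence.} For a nonnegative generator $p$ and $x=(y,z)$, put
\[
p^{[n]}(x):=\inf_{x'\in\mathbb Q^{1+d}}\big\{p(x')\wedge n+n|x-x'|\big\}.
\]
This generator is $n$-Lipschitz and lies between $0$ and $p\wedge n$. It increases to $p$,
locally uniformly by Dini's theorem. Hence $g_n:=(g^+)^{[n]}-(g^-)^{[n]}$ tends to $g$ locally
uniformly. It lies between $0$ and $g$, so it belongs to $\G$, the right side of \eqref{eq:G}
being nonnegative. Let $\xi^n:=(-n)\vee(\xi\wedge n)$, and let $V^n$ be $V$ stopped when $|V|$
reaches $n$. Since $L\le0\le U$, we have $L_T\le\xi^n\le U_T$, and the Lipschitz generator
\[
\hat g_n(y,z):=g_n(y,z)+n(y-L)^--n(y-U)^+
\]
is bounded in absolute value by $n+n|y|$. Apply the Pardoux--Peng theorem with terminal value
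$\xi^n+V^n_T$ and generator $\hat g_n(y-V^n,z)$, and subtract $V^n$ from the first component.
This gives an $(n,n)$-solution of DRBSDE$(\xi^n,g_n+\dd V^n,L,U)$. So (S) holds, and Corollary
\ref{cor:cauchy} and Proposition \ref{pro:limit} provide an $L^1$ solution.

\smallskip
{\bf Step 4.} \emph{Penalization.} The penalties in Remark \ref{rmk:schemes} are nonincreasing
in $y$, independent of $z$, and bounded by a multiple of $|y|$. So the modified equation
satisfies (H1), (H2) and (H3), with $X=0$. By Steps 1 and 3 it has a unique $L^1$ solution,
which proves (i). The $(a_n,b_n)$-solutions satisfy (S) with $(\xi^n,g_n,V^n)=(\xi,g,V)$. Hence
(ii) follows from Corollary \ref{cor:cauchy} and Proposition \ref{pro:limit}.
\end{proof}

The proof of the main theorem is now complete. As a supplement we recover
\cite[Theorems 6.3 and 6.4]{Fan}, where uniqueness may fail. The generators $g^1+g^2$ of those
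theorems have the form \eqref{eq:E} below, with $g^0(y)=g^1(y,0)$. The words minimal and
maximal refer to the component $Y$.

\begin{thm}\label{thm:ext}
Let $V\in\vcal^1$ and assume (H3)(i). Suppose that
\begin{equation}\label{eq:E}
g(y,z)=g^0(y)+h(y,z),\qquad |h(y,z)|\le f+\gamma(|y|+|z|^\alpha),
\end{equation}
where $g^0$ and $h$ are generators, $g^0$ satisfies (H1), $0\le f\in\hcal^1$, $\gamma\ge0$ and
$\alpha\in(0,1)$. Then DRBSDE$(\xi,g+\dd V,L,U)$ has an $L^1$ solution if and only if (H3)(ii)
holds. In that case, with all limits in the sense of \eqref{eq:conv}:
\begin{itemize}
\item[(i)] there are a minimal and a maximal $L^1$ solution, and each is a limit of $L^1$
solutions for generators that satisfy (H1), (H2) and (H3);
\item[(ii)] minimal and maximal $(n,\infty)$- and $(\infty,n)$-solutions exist, and each of these
four sequences converges to an $L^1$ solution. The minimal $(n,\infty)$-solutions converge to
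the minimal one, and the maximal $(\infty,n)$-solutions to the maximal one.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1.} \emph{Approximating generators.} Put $g_k:=g^0+h_k$, where
\[
h_k(y,z):=\inf_{y',z'}\big\{h(y',z')+(k+\gamma)(|y-y'|+|z-z'|^\alpha)\big\}.
\]
The function $h_k$ obeys the bound in \eqref{eq:E}, is Lipschitz in $y$ and $\alpha$-H\"older in
$z$, and increases to $h$ locally uniformly. So $g_k$ satisfies (H1) and (H2); the modulus
$\rho(x)+(k+\gamma)x$ is still Osgood because $\rho(x)\ge\rho(1)x$ on $[0,1]$. Condition (H3)(ii)
is the same for $g_k$ as for $g$. By (H1) for $g^0$, condition (G) holds with constants for which
all $g_k\in\G$. Necessity follows as in Theorem \ref{thm:main}. Now assume (H3)(ii). The shift by
$(X,H)$ preserves the above properties, with $f+\gamma(|X|+|H|^\alpha)$ in place of $f$. So we
may suppose that $L\le0\le U$.

\smallskip
{\bf Step 2.} \emph{If (S) holds with $(\xi^n,V^n)=(\xi,V)$ and $Y^n$ is monotone in $n$, then
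\eqref{eq:cauchy} holds.} Such a sequence is bounded in $\hcal^1$, hence Cauchy in measure. Fix
$\eps,\lambda>0$ and put
\begin{gather*}
J:=\int_0^\cdot\one_{\{Y^n-Y^m>\eps\}}\big(|g_n(Y^n,Z^n)|+|g_m(Y^m,Z^m)|\big)\dd t,\\
\tau:=\inf\{t:J_t+(Y^m_t-L_t)^-+(Y^n_t-U_t)^+\ge\eps\}.
\end{gather*}
Lemma \ref{lem:vitali} and Proposition \ref{pro:barrier} give $\PP(\tau<T)\to0$ as $n,m\to\infty$.
Before $\tau$, we have $\dd K^n=\dd A^m=0$ on $\{Y^n-Y^m>\eps\}$. By Tanaka's formula,
$(Y^n-Y^m-\eps)^++J$ stopped at $\tau$ is therefore a submartingale, and
\[
\lambda\PP\Big(\sup_{t\le\tau}(Y^n_t-Y^m_t)\ge\lambda+\eps\Big)
\le\eps+\E\big[|Y^n_\tau|+|Y^m_\tau|;\ \tau<T\big].
\]
Let $n,m\to\infty$ and then $\eps\to0$.

\smallskip
{\bf Step 3.} \emph{Extremal solutions.} Theorem \ref{thm:main} gives an $L^1$ solution for each
$g_k$. By Corollary \ref{cor:comp}, these increase with $k$ and lie below every $L^1$ solution
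whose data are at least $(\xi,g,\dd V,L,U)$. By Step 2 and Proposition \ref{pro:limit} they
converge to an $L^1$ solution. The limit has the same property, so it is minimal. By symmetry
there is a maximal solution, and it lies above every $L^1$ solution with smaller data. This
proves (i).

Apply this with $g^0+n(y-L)^-$ in place of $g^0$ and with barriers $-\infty$ and $U$. We see that
minimal and maximal $(n,\infty)$-solutions exist and increase with $n$. Both sequences converge,
by Step 2 and Proposition \ref{pro:limit}. If $(Y,Z,K,A)$ is any $L^1$ solution of the original
equation, then $(Y,Z,0,A)$ solves the modified equation with $V+K$ in place of $V$. So $Y$ lies
above the minimal $(n,\infty)$-solutions, and their limit is minimal. The $(\infty,n)$ case is
symmetric.
\end{proof}

\section{An example and remarks}\label{sec:5}

The convergence of $K^n$ and $A^n$ in Theorem \ref{thm:main} cannot be improved to convergence in
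total variation.

\begin{ex}
Let $d=1$, $g=0$, $V=0$, $L_t=U_t=|B_t|$ and $\xi=|B_T|$. By Tanaka's formula the solution has
$Y=L$ and $K=0$, and $A$ is the local time of $B$ at $0$. For the $(n,n)$-solutions, Theorem
\ref{thm:main} gives $A^n\to A$ in $\s^1$. But $\dd A^n$ is absolutely continuous and $\dd A$ is
singular, so $|A^n-A|_T=A^n_T+A_T$.
\end{ex}

\begin{rmk}
We close by comparing the scope of these results with that of \cite{Fan}.
\begin{itemize}
\item[1)] In \cite[Theorem 6.1]{Fan}, the penalty terms of the first two schemes converge in
$\s^\beta$ for $\beta<1$. For the third scheme, only the difference $K^n-A^n$ is shown to
converge. Theorem \ref{thm:main} gives separate convergence in $\s^1$, with no relation required
between $a_n$ and $b_n$.
\item[2)] Taking one or both barriers infinite in Theorem \ref{thm:main} gives
\cite[Theorems 4.2 and 5.1]{Fan}, which are steps of the original proof. In the same way Theorem
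\ref{thm:ext} gives \cite[Theorems 5.3 and 5.4]{Fan}.
\item[3)] We have not treated the part of \cite[Theorem 4.3]{Fan} that concerns non-reflected
equations under the assumption called (HH) there. It is not part of the results on reflected
equations.
\end{itemize}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BP} M.T. Barlow, P. Protter, On convergence of semimartingales, in: S\'eminaire de
Probabilit\'es XXIV, Lecture Notes in Math. 1426, Springer, 1990, 188--193.

\bibitem{BY} E. Bayraktar, S. Yao, Doubly reflected BSDEs with integrable parameters and
related Dynkin games, Stochastic Process. Appl. 125 (2015) 4489--4542.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux, L. Stoica, $L^p$ solutions of
backward stochastic differential equations, Stochastic Process. Appl. 108 (2003) 109--129.

\bibitem{CK} J. Cvitani\'c, I. Karatzas, Backward stochastic differential equations with
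reflection and Dynkin games, Ann. Probab. 24 (1996) 2024--2056.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng, M.C. Quenez, Reflected
solutions of backward SDE's, and related obstacle problems for PDE's, Ann. Probab. 25 (1997)
702--737.

\bibitem{EH} E.H. Essaky, M. Hassani, Generalized BSDE with 2-reflecting barriers and
stochastic quadratic growth, arXiv:0805.2979.

\bibitem{Fan16} S. Fan, Bounded solutions, $L^p$ $(p>1)$ solutions and $L^1$ solutions for
one-dimensional BSDEs under general assumptions, Stochastic Process. Appl. 126 (2016)
1511--1552.

\bibitem{Fan} S. Fan, $L^1$ solutions of non-reflected BSDEs and reflected BSDEs with one and
two continuous barriers under general assumptions, arXiv:1706.00966.

\bibitem{FHT} S. Fan, Y. Hu, S. Tang, 1D nonlinear backward stochastic differential
equations: a unified theory and applications, arXiv:2309.06233.

\bibitem{FJ} S. Fan, L. Jiang, Uniqueness result for the BSDE whose generator is monotonic in
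$y$ and uniformly continuous in $z$, C. R. Math. Acad. Sci. Paris 348 (2010) 89--92.

\bibitem{JS} J. Jacod, A.N. Shiryaev, Limit Theorems for Stochastic Processes, 2nd ed.,
Springer, 2003.

\bibitem{K12} T. Klimsiak, Reflected BSDEs with monotone generator, Electron. J. Probab. 17
(2012), no. 107.

\bibitem{K13} T. Klimsiak, BSDEs with monotone generator and two irregular reflecting
barriers, Bull. Sci. Math. 137 (2013) 268--321.

\bibitem{KR1} T. Klimsiak, M. Rzymowski, Nonlinear BSDEs with two optional Doob's class
barriers satisfying weak Mokobodzki's condition and extended Dynkin games, arXiv:2205.06222.

\bibitem{KR2} T. Klimsiak, M. Rzymowski, A priori estimates for multidimensional BSDEs with
integrable data, arXiv:2208.03590.

\bibitem{KR3} T. Klimsiak, M. Rzymowski, A quantitative characterization of the Mokobodzki
condition, arXiv:2609.16259.

\bibitem{KRS} T. Klimsiak, M. Rzymowski, L. S{\l}omi\'nski, Reflected backward stochastic
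differential equations with two optional barriers, arXiv:1810.07969.

\bibitem{LSM} J.-P. Lepeltier, J. San Mart\'in, Backward stochastic differential equations
with continuous coefficient, Statist. Probab. Lett. 32 (1997) 425--430.

\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential
equation, Systems Control Lett. 14 (1990) 55--61.

\bibitem{Peng} S. Peng, Monotonic limit theorem of BSDE and nonlinear decomposition theorem
of Doob--Meyer's type, Probab. Theory Related Fields 113 (1999) 473--499.

\bibitem{RY} D. Revuz, M. Yor, Continuous Martingales and Brownian Motion, 3rd ed., Springer,
1999.

\end{thebibliography}
\end{document}
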